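# Small slope classicality on Harris–Taylor Shimura varieties by counting poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Johansson's control theorem for overconvergent automorphic forms on Harris–Taylor Shimura varieties, at Iwahori level and at higher level, with the same slope bound. Modulo a power of $p$, an overconvergent form is a global section with a pole of controlled order. Each application of $U_p$ lowers that order by a fixed amount. Comparing the two rates proves the theorem.

## 1. Introduction

Let $X$ be one of the compact unitary Shimura varieties of signature $(n-1,1)$ considered by Johansson [Jo]. Fix integers $k_1\ge\dots\ge k_{n-1}>k_n$, and put
$$k=k_{n-1}-k_n .$$
Let $M$ and $M^\dagger$ be the spaces of classical and overconvergent forms of weight $(k_1,\dots,k_n)$. Let $U$ be the unnormalised Hecke operator at $p$; the usual $U_p$ is $p^{1-n}U$. The definitions and the permitted levels are in §2.

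For a $\mathbb Q_p[U]$-module $V$, let $V^{<k}$ be the union of its finite-dimensional $U$-stable subspaces on which all eigenvalues have valuation less than $k$.

**Theorem A.** *Restriction $M^{<k}\to (M^\dagger)^{<k}$ is an isomorphism.*

This contains both parts of the main theorem of [Jo], as we check in §6. It needs neither of the two extra hypotheses made there: the regularity condition $k_1>\dots>k_{n-1}>k_n+n$, and the invertibility of the other Hecke operators at $p$.

We deduce it from an estimate that holds for every overconvergent form. Distances are measured in the supremum norm on the multiplicative ordinary locus.

**Theorem B.** *If $f\in M^\dagger$ and $0<h<k$, then $\operatorname{dist}(U^Nf,M)=O(p^{-hN})$ as $N\to\infty$.*

### Previous proofs

Classicality with this slope bound is known by three methods.

1. **Rigid cohomology.** Following Coleman [Co], Johansson uses the dual BGG complex. He also needs the Harris–Taylor computation of the cohomology of Igusa varieties, Lefschetz trace formulas, and results of Vogan–Zuckerman and Kottwitz.

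2. **Analytic continuation.** The method of Buzzard [Bu] and Kassaei [Ka] was carried to higher dimension by Pilloni–Stroh [PS], Bijakowski–Pilloni–Stroh [BPS] and Bijakowski [Bi]. Shen [Sh, §5] treats Harris–Taylor varieties specifically. These are the most elementary proofs I know. They stratify the region to which the form does not automatically extend, split $U$ into good and bad parts on each stratum, construct Kassaei series, and join them by a rigid analytic gluing lemma.

3. **Higher Coleman theory.** Boxer and Pilloni [BP1] use the Hodge–Tate period map, cohomology with supports, and the spectral theory of compact operators on complexes.

For modular curves there is also a short deduction by Howe [Ho], from an embedding of $M^\dagger/M$ into completed cohomology.

### What is new

The contribution is the proof. It uses no stratification, splitting of $U$, Kassaei series, rigid gluing lemma, canonical subgroup theory, period map or compactness of $U$. It works on one fixed integral model and treats all $n$ and all levels at once. Its only cohomological input is the finite generation of $H^0$ and $H^1$ of a vector bundle on a projective $\mathbb Z_p$-scheme.

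Several ideas are borrowed:

- Enlarging the domain of a form by applying $U$ is due to Buzzard.
- Lemma 1(c) is the usual norm estimate of [Ka, BPS], and bounded torsion in $H^1$ also underlies Kassaei's gluing lemma.
- Lowering pole orders modulo $p$ is a standard way to prove Hida's control theorem in slope zero; see [BP2, §4].

The key additional step is a truncation in the spirit of Katz's expansions [Kz]. It turns a radius of overconvergence into a global bound on pole order, and this lets the slope zero argument reach the full slope bound.

The argument uses that the Hecke correspondence is finite on the integral model. It therefore does not replace [BPS] or [BP1] for general Shimura varieties. From [Jo] we use only definitions.

## 2. Setting

Normalise $v(p)=1$. Points of rigid spaces are $\overline{\mathbb Q}_p$-points. A vector bundle on a formal model defines a valuation $v$ on the fibre at each point.

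### The tower

Let $n\ge2$, and let $F$ be an imaginary quadratic field in which $p$ splits. Let $G$ be the unitary similitude group of [HT, §I.7] and [Jo, §2], so that $G(\mathbb Q_p)=\mathrm{GL}_n(\mathbb Q_p)\times\mathbb Q_p^\times$. Fix a sufficiently small tame level. The level in the factor $\mathbb Q_p^\times$ is always $\mathbb Z_p^\times$.

We use the following construction from [HT, §III.4 and Lemma II.2.4].

- For $\ell\ge0$, the Shimura variety of full level $p^\ell$ has a regular, flat, projective model $\mathcal X_\ell$ over $\mathbb Z_p$. The transition maps are finite, and are étale on generic fibres.

- The universal abelian scheme has $A[p^\infty]=\mathcal G^n\times(\mathcal G^\vee)^n$, where $\mathcal G$ has dimension $1$ and height $n$. Over $\mathcal X_\ell$ there is a Drinfeld level structure $\alpha:(p^{-\ell}\mathbb Z/\mathbb Z)^n\to\mathcal G[p^\ell]$. Each subgroup of its source defines a finite flat subgroup of $\mathcal G$.

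- The action of $G(\mathbb Q_p)$ extends to the tower $(\mathcal X_\ell)$. The element $t=(\mathrm{diag}(1,p^{-1},\dots,p^{-1}),p^{-1})$ acts through an isogeny $A\to A'$ that multiplies the polarisation by $p$. It induces
$$\pi:\mathcal G\to\mathcal G'=\mathcal G/D,\qquad D=\langle\alpha(p^{-1}e_2),\dots,\alpha(p^{-1}e_n)\rangle,$$
and $\alpha'(p^{-j}e_1)=\pi\alpha(p^{-j}e_1)$.

Fix $m\ge1$ and **any** open subgroup $K\subset\mathrm{GL}_n(\mathbb Z_p)$ that stabilises the line $\langle e_1\rangle$ modulo $p^m$. For large $\ell$, let $\mathfrak X$ and $\mathfrak Z$ be the $p$-adic completions of the normal projective schemes $\mathcal X_\ell/K$ and $\mathcal X_\ell/(K\cap tKt^{-1})$. Let $X$ and $Z$ be their rigid generic fibres, which are smooth.

The projection and the action of $t$ give morphisms
$$p_1,p_2:\mathfrak Z\to\mathfrak X .$$
The map $p_1$ is finite, and is étale on generic fibres. We write $x\to x'$ if $(x,x')=(p_1z,p_2z)$ for some $z\in Z$.

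We use normality in the following form.

> **(N)** If $\operatorname{Spf}R$ is open in $\mathfrak X$ or $\mathfrak Z$, then an element of $R[1/p]$ with $v\ge0$ at every point lies in $R$.

Indeed, such an element is integral over $R$ [BGR, §6.3.4], and $R$ is normal by excellence.

### Degrees

Let $H$ be the kernel of an isogeny of $p$-divisible groups over the integers of a finite extension of $\mathbb Q_p$. Its degree $\deg H$ is the valuation of the determinant of the differential of the isogeny. It depends only on $H$ [Fa]. Degrees add under composition of isogenies. If $H$ has order $p$, then $\deg H+\deg H^\vee=1$ [TO].

In dimension one, choose a coordinate $T$ on the formal group. Put $v(P)=v(T(P))$ for points $P$ of the formal group, and $v(P)=0$ for all other points. Weierstrass preparation, applied to the power series of the isogeny, gives
$$\deg H=\sum_{0\ne P\in H(\overline{\mathbb Q}_p)}v(P).\tag{1}$$

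For $0\le j\le m$ let $C_j=\langle\alpha(p^{-j}e_1)\rangle$. This subgroup descends to $\mathcal X_\ell/K$, because its classifying map to the Hilbert scheme of $\mathcal G[p^j]$ over $\mathcal X_0$ is $K$-invariant. Put
$$\beta_j(x)=j-\deg C_{j,x}\in[0,j].$$
Locally on $\mathfrak X$ we have $\beta_j=v(b_j)$, where $b_j$ is the differential of $\mathcal G/C_j\to\mathcal G/\mathcal G[p^j]$. The function $b_j$ is well defined up to a unit and divides $p^j$.

Write $\beta=\beta_1$ and $b=b_1$. Since $C_m/C_1$ is killed by $p^{m-1}$, its degree is at most $m-1$. Hence $\beta\le\beta_m$.

Let $\mathfrak X^{\rm ord}$ be the open formal subscheme on which $b_m$ is invertible. Its generic fibre $X^{\rm ord}=\{\beta_m=0\}$ is the locus where $\mathcal G[p^m]/C_m$ is étale. Equivalently, $\mathcal G$ is ordinary there and $C_m$ is the multiplicative part of $\mathcal G[p^m]$. By the maximum principle, the sets $\{\beta_m\le\varepsilon\}$ with $\varepsilon\in\mathbb Q_{>0}$ are cofinal among the strict neighbourhoods of $X^{\rm ord}$.

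### Forms

The bundles of invariant differentials $\omega_{\mathcal G}$ and $\omega_{\mathcal G^\vee}$ have ranks $1$ and $n-1$. Let $S_\lambda$ be the Schur functor of the partition $\lambda=(k_i-k_{n-1})_{i<n}$. Put
$$\mathcal W=S_\lambda(\omega_{\mathcal G^\vee})\otimes(\det\omega_{\mathcal G^\vee})^{k_{n-1}}\otimes\omega_{\mathcal G}^{-k_n},\tag{2}$$
and let $W$ be its generic fibre. Then
$$M=H^0(X,W)=H^0(\mathfrak X,\mathcal W)[1/p],\qquad M^\dagger=\varinjlim_{\varepsilon\to0}H^0(\{\beta_m\le\varepsilon\},W).$$
By properness, each $H^i(\mathfrak X,\mathcal W)$ is finitely generated over $\mathbb Z_p$.

Pulling back differentials along $A\to A'$ gives an isomorphism $\Phi:p_2^*W\to p_1^*W$ on $Z$. The operator of the double coset $KtK$ is
$$U=\mathrm{Tr}_{p_1}\circ\Phi\circ p_2^*,\qquad (Uf)(x)=\sum_{p_1z=x}\Phi_z f(p_2z).$$

## 3. A computation with one isogeny

**Lemma 1.** *Let $z\in Z$, $x=p_1z$ and $x'=p_2z$. Then:*

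*(a) $\beta_j(x')=\beta(x')+\beta_{j-1}(x)$ and $\beta_j(x')\le\beta_j(x)$ for $1\le j\le m$;*

*(b) $\beta(x')\le\beta(x)/(2-\beta(x))$;*

*(c) $v(\Phi_z\xi)\ge v(\xi)+k\beta(x')$ for all $\xi\in W_{x'}$.*

*Proof.* Write $\beta=\beta(x)$ and $\beta'=\beta(x')$. Let $\varphi:\mathcal G'\to\mathcal G$ be the isogeny with $\varphi\pi=p$.

Finite flat subgroups are determined by their $\overline{\mathbb Q}_p$-points. On these points, $\mathcal G[p]=C_1\oplus D$, and $\pi$ maps $C_j$ bijectively onto $C_j'$. Thus $\ker\varphi=C_1'$ and $\varphi(C_j')=C_{j-1}$. It follows that $\deg C_j'=\deg C_1'+\deg C_{j-1}$, which is the equality in (a). It also follows that the differential of $\pi$ has valuation $1-\deg C_1'=\beta'$.

On formal groups, $\pi$ is therefore an integral power series with no constant term, whose linear coefficient has valuation $\beta'$. Hence
$$v(\pi P)\ge v(P)+\min(\beta',v(P)).$$
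This also holds, trivially, for $P$ outside the formal group. Summing over $0\ne P\in C_j$ and using (1) gives
$$\deg C_j'\ge\deg C_j+\min(\beta',\deg C_j).$$
This proves the inequality in (a). For $j=1$ it gives
$$\beta-\beta'\ge\min(\beta',1-\beta)\ge\beta'(1-\beta),$$
which is (b).

Since $A\to A'$ multiplies the polarisation by $p$, it induces $\varphi^\vee$ on $\mathcal G^\vee$. The kernel of $\varphi^\vee$ is $(C_1')^\vee$, which has degree $\beta'$. So $\Phi_z$ is integral on the first factor of (2), and has valuations $k_{n-1}\beta'$ and $-k_n\beta'$ on the other two. This proves (c). ∎

By (a), $U$ acts on $M^\dagger$ and on $H^0(X^{\rm ord},W)$. By (c), it does not increase the supremum norm on $X^{\rm ord}$.

**Lemma 2.** *Let $0<\delta<1$ and $\varepsilon>0$. For all large $N$, every chain $x_0\to\dots\to x_N$ with $\beta(x_0)\le\delta$ has $\beta_m(x_N)\le\varepsilon$.*

*Proof.* By (b) and induction, $\beta(x_i)\le\delta(2-\delta)^{-i}$. By (a),
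$$\beta_m(x_N)=\beta(x_N)+\dots+\beta(x_{N-m+1})$$
for $N\ge m$. This tends to $0$ uniformly in the chain. ∎

In particular, if $f\in M^\dagger$ and $0<\delta<1$ is rational, then $U^Nf$ is defined on $\{\beta\le\delta\}$ for all large $N$.

## 4. Proof of Theorem B

Choose an integer $r\ge1$ with $rk\ge(r+1)h$. We may replace $f$ by $p^aU^{N_0}f$ for any fixed $a,N_0\ge0$. By Lemma 2, we may thus assume that $f$ is defined on $\{\beta\le r/(r+1)\}$.

For $d\ge0$, let $\mathcal W_d=b^{-d}\mathcal W\subset\mathcal W[1/p]$. This is the vector bundle on $\mathfrak X$ of forms with a pole of order at most $d$ along $b=0$. It equals $\mathcal W$ on $\mathfrak X^{\rm ord}$.

**Step 1: truncation.** *After multiplying $f$ by a fixed power of $p$, it is integral on $\mathfrak X^{\rm ord}$, and for every $J\ge1$ its reduction modulo $p^{rJ}$ extends to a section of $\mathcal W_{(r+1)J}/p^{rJ}$ on all of $\mathfrak X$.*

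Cover $\mathfrak X$ by finitely many affine opens $\operatorname{Spf}R$ on which $b$ is defined and $\mathcal W$ is free. On each, put
$$\tau=p^r/b^{r+1}\in R[1/p]^\times .$$
In this chart, $f$ is defined on the Weierstrass domain $\{v(\tau)\ge0\}$, whose ring of functions is $R[1/p]\langle T\rangle/(T-\tau)$. After scaling $f$ once, we can therefore write in every chart
$$f=\sum_{i\ge0}a_i\tau^i,\qquad a_i\in H^0(\operatorname{Spf}R,\mathcal W),\quad a_i\to0.$$

The truncation $f_J=\sum_{i<J}a_i\tau^i$ is a section of $\mathcal W_{(r+1)J}$ on the whole chart. It satisfies
$$v(f_J-f)\ge Jv(\tau)\ \text{ where }v(\tau)\ge0,\qquad v(f_J)\ge Jv(\tau)\ \text{ where }v(\tau)<0 .$$
The function $v(\tau)$ does not depend on the chart. So on the overlap of two charts, the difference of the two truncations has valuation at least $Jv(\tau)$ at every point. By (N), this difference is a section of
$$\tau^J\mathcal W=p^{rJ}\mathcal W_{(r+1)J}.$$
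The truncations thus define a global section of $\mathcal W_{(r+1)J}/p^{rJ}$. On $\mathfrak X^{\rm ord}$, the function $\tau$ is $p^r$ times a unit, so this section restricts to $f \bmod p^{rJ}$.

**Step 2: $U$ lowers the pole order by $k$.** *For $d\ge0$ and $s\ge1$ there is a map*
$$H^0(\mathfrak X,\mathcal W_{d+k}/p^s)\to H^0(\mathfrak X,\mathcal W_d/p^s)$$
*that agrees with $U$ on $\mathfrak X^{\rm ord}$.*

At a point $z$, a local section of $p_2^*\mathcal W_{d+k}$ has valuation at least $-(d+k)\beta(x')$. By Lemma 1, its image under $\Phi$ has valuation at least $-d\beta(x')\ge-d\beta(x)$. By (N),
$$\Phi(p_2^*\mathcal W_{d+k})\subset p_1^*\mathcal W_d .$$

The trace is a sum over fibres, so by (N) it maps $p_{1*}\mathcal O_{\mathfrak Z}$ into $\mathcal O_{\mathfrak X}$. Since $p_1$ is finite, it induces
$$p_{1*}p_1^*\mathcal F=\mathcal F\otimes p_{1*}\mathcal O_{\mathfrak Z}\to\mathcal F$$
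for $\mathcal F=\mathcal W_d/p^s$. The composite $\mathrm{Tr}_{p_1}\circ\Phi\circ p_2^*$ is the required map.

**Step 3: lifting.** *There is $c\ge0$ such that, for every $s\ge1$, the group $p^cH^0(\mathfrak X,\mathcal W/p^s)$ lies in the image of $H^0(\mathfrak X,\mathcal W)$.*

By the exact sequence
$$0\to\mathcal W\xrightarrow{\,p^s\,}\mathcal W\to\mathcal W/p^s\to0,$$
the obstruction to lifting a section is a torsion element of $H^1(\mathfrak X,\mathcal W)$. This module is finitely generated, so a single power $p^c$ kills its torsion.

**Conclusion.** Take $J=kN$ in Step 1. Modulo $p^{rkN}$, the form $f$ extends to $\mathfrak X$ with a pole of order at most $(r+1)kN$. Applying Step 2 exactly $(r+1)N$ times removes the pole. By Step 3 there is then $g\in H^0(\mathfrak X,\mathcal W)$ with
$$p^c\,U^{(r+1)N}f\equiv g\pmod{p^{rkN}}\quad\text{on }\mathfrak X^{\rm ord}.$$
Hence
$$\operatorname{dist}(U^{(r+1)N}f,M)\le p^{\,c-rkN}\le p^{\,c-h(r+1)N}.$$
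Since $U$ preserves $M$ and does not increase norms, $\operatorname{dist}(U^if,M)$ is non-increasing in $i$. This gives the estimate for the remaining exponents. ∎

## 5. Proof of Theorem A

**Surjectivity.** First, the supremum over $X^{\rm ord}$ is a norm on $M^\dagger$. Indeed, suppose a section on $\{\beta_m\le\varepsilon\}$ vanishes on $X^{\rm ord}$. By the identity principle, it vanishes on each connected component that meets $X^{\rm ord}$. On the finitely many other components, $\beta_m$ has a positive minimum by the maximum principle. So the section is zero in $M^\dagger$.

The image $\overline M$ of $M$ in $M^\dagger$ is finite-dimensional, hence closed. Thus $\operatorname{dist}(\,\cdot\,,M)$ is a norm on $M^\dagger/\overline M$.

Let $V\subset M^\dagger$ be a finite-dimensional $U$-stable subspace whose eigenvalues have valuation less than $k$. Choose $0<h<k$ larger than all these valuations. By Theorem B, the operators $U^N$ have norm $O(p^{-hN})$ on the image of $V$ in $M^\dagger/\overline M$. Every eigenvalue on this image therefore has valuation at least $h$. But each is also an eigenvalue on $V$, so the image is zero.

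Thus $V\subset\overline M^{<k}$. Since $M$ is finite-dimensional, $\overline M^{<k}$ is the image of $M^{<k}$.

**Injectivity.** Let $V$ be the kernel of $M^{<k}\to M^\dagger$. Its elements all vanish on one set $\{\beta_m\le\varepsilon\}$. As $V=U^NV$ for every $N$, Lemma 2 shows that they vanish wherever $\beta<1$.

For $f\in V$, only points with $\beta(x')=1$ then contribute to $Uf$. By Lemma 1(c), $U$ has norm at most $p^{-k}$ on $V$ for the supremum norm over $X$. Its eigenvalues on $V$ have valuation less than $k$, so $V=0$. ∎

## 6. Johansson's statement

It remains to match notation with [Jo, §§3.2–3.4].

**Levels.** The Iwahori subgroup is an allowed choice of $K$, with $m=1$. For every $m\ge1$, so are the two groups
$$K_n(m)=\{g\equiv1\bmod p^m\},\qquad K_n'(m)=\{g\equiv\mathrm{diag}(*,1,\dots,1)\bmod p^m\}$$
used there. In each case $X^{\rm ord}$ is Johansson's multiplicative ordinary locus, and $M^\dagger$ is his $H^0(X^{rig},W^\dagger)$.

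**Weights.** His bundle $W(k_1,\dots,k_n,w)$ is our $W$, with a Hecke action that depends on $w$. For $w_0=k_n-\sum_{i<n}k_i$, his operator $U_p$ is our $U$. Changing $w$ twists by a power of the similitude character, so that $U_p=p^{(w_0-w)/2}U$ in general. Having $U$-slope less than $k$ is therefore the same as having $U_p$-slope less than
$$k+\frac{w_0-w}{2}=-\frac{w+k_1+\dots+k_{n-2}+k_n-k_{n-1}}{2}=:\alpha_{n-2}.$$

Theorem A now reads as follows.

**Corollary** (the main theorem of [Jo]). *At Iwahori level, and at levels $K_n(m)$ and $K_n'(m)$,*
$$H^0\big(X^{rig},W(k_1,\dots,k_n,w)\big)^{<\alpha_{n-2}}=H^0\big(X^{rig},W^\dagger(k_1,\dots,k_n,w)\big)^{<\alpha_{n-2}},$$
*where slopes are taken for $U_p$.*

At higher level, Johansson states the equality only on the part where the commutative monoid $\mathcal U^-$ of Hecke operators at $p$ acts invertibly. That version follows by taking this part on both sides, since restriction is Hecke-equivariant.

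The usual normalisation is $w=w_0+2(n-1)$. In it, the corollary says that every overconvergent generalised $U_p$-eigenform of slope less than $k_{n-1}-k_n+1-n$ is classical.
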